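# A short proof of the exact Bohr–Sommerfeld conditions for the quantum periodic Benjamin–Ono equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Moll determined the Bohr–Sommerfeld conditions for the multi-phase solutions of the periodic Benjamin–Ono equation. He showed that, after renormalization of the dispersion, they give the exact quantum spectrum. We prove these statements directly from the definitions, using finite matrices, Fourier series and one generating function. The proof also corrects the published action formula: the action of a single-phase cycle is proportional to a tail sum of the gap lengths. The correction is a unimodular change of the cycle basis, so the Bohr–Sommerfeld conditions and the spectrum are as published.

## 1. Statement and previous work

### The classical and quantum systems

The Benjamin–Ono equation with dispersion $\varepsilon>0$ is
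$$v_t+vv_x=\tfrac{\varepsilon}{2}Jv_{xx},\qquad Je^{ikx}=-i\operatorname{sgn}(k)e^{ikx}.$$
Put $z=e^{-ix}$ and write a real $2\pi$-periodic function as $v=\sum_kV_kz^k$. We write $\langle f\rangle$ for the mean of $f$ over a period, and $\|f\|^2=\langle|f|^2\rangle$. On the phase space $V_0=a$, the Liouville form and the energy are
$$\alpha=2\sum_{k\ge1}k^{-1}\operatorname{Re}V_k\;d\operatorname{Im}V_k,\qquad \omega=d\alpha,\tag{1}$$
$$O_\varepsilon=3\sum_{h,k\ge0}V_hV_{k-h}V_{-k}-3\sum_{h\ge0}(\varepsilon h+a)V_hV_{-h}+a^3.\tag{2}$$

Fix $\bar\varepsilon,\hbar>0$. Let $\mathcal F=\mathbb C[V_1,V_2,\dots]$, graded by $\deg V_k=k$. The quantum Hamiltonian $\widehat O$ is the expression (2), in the order written, with
$$\varepsilon=\bar\varepsilon,\qquad V_0=a,\qquad V_{-k}=\hbar k\,\partial/\partial V_k\quad(k\ge1).$$
Fock space is the completion of $\mathcal F$ for the inner product in which $V_k$ and $V_{-k}$ are adjoint. Set
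$$\varepsilon_{1,2}=\tfrac12\Big(\bar\varepsilon\pm\sqrt{\bar\varepsilon^2+4\hbar}\Big),\qquad\text{so that}\qquad \varepsilon_1+\varepsilon_2=\bar\varepsilon,\quad \varepsilon_1\varepsilon_2=-\hbar.\tag{3}$$
Here $\varepsilon_1$ is the renormalized dispersion of Abanov and Wiegmann [1].

### Multi-phase solutions

Let $n\ge0$ and let $s$ be a sequence of real numbers
$$c=p_{n+1}<q_n<p_n<\dots<q_1<p_1.$$
In the notation of [7], $p_j=s^\uparrow_{j-1}$ and $q_j=s^\downarrow_j$. The band lengths, gap lengths and their partial sums are
$$b_j=p_j-q_j,\qquad g_j=q_j-p_{j+1},\qquad S_j=b_1+\dots+b_j,\qquad G_j=g_j+\dots+g_n.$$
We always impose $\sum_{j=1}^{n+1}p_j-\sum_{j=1}^nq_j=a$. Then, with $S_0=0$,
$$c=a-S_n,\qquad q_j=a-S_j+G_j,\qquad p_j=a-S_{j-1}+G_j\qquad(1\le j\le n).\tag{4}$$
Put
$$E(s)=\sum_{j=1}^{n+1}p_j^3-\sum_{j=1}^nq_j^3.$$

The spatial periodicity conditions are
$$b_j=\varepsilon N_j,\qquad N_j\in\mathbb Z_{>0}.\tag{P}$$
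Under (P), the multi-phase data of Satsuma–Ishimori [10] and Dobrokhotov–Krichever [3] are
$$v=c-S_n+2\varepsilon\operatorname{Im}\partial_x\log\det M,\qquad M_{jk}=\frac{\delta_{jk}Z_je^{i(N_jx-\phi_j)}-1}{p_j-q_k},\tag{5}$$
where $1\le j,k\le n$, $Z_j>0$, and
$$Z_j^2=\frac{p_j-c}{q_j-c}\prod_{k\ne j}\frac{(q_j-q_k)(p_j-p_k)}{(p_j-q_k)(q_j-p_k)}.$$
The phases $\chi_j$ of [7] are given by $\phi_j=N_j\chi_j$. Time evolution translates the phases. Let $\gamma_j$ be the loop along which $\phi_j$ increases by $2\pi$ with the other phases fixed, and put $\gamma_{n+1}=0$.

**Theorem.**

**I.** *Assume* (P). *The map $\phi\mapsto v$ embeds $(\mathbb R/2\pi\mathbb Z)^n$ in the phase space $V_0=a$, and*
$$\oint_{\gamma_j}\alpha=2\pi\varepsilon\,G_j,\qquad\text{equivalently}\qquad\oint_{\gamma_j-\gamma_{j+1}}\alpha=2\pi\varepsilon\,g_j\qquad(1\le j\le n).\tag{6}$$
*In either basis of cycles, the Bohr–Sommerfeld conditions $\oint\alpha\in2\pi\hbar\,\mathbb Z_{>0}$ on this torus are equivalent to*
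$$g_j=\frac{\hbar}{\varepsilon}N_j',\qquad N_j'\in\mathbb Z_{>0},\tag{BS}$$
*with no relation between the $N'_j$ and the $N_j$.*

**II.** *The data* (5) *have energy $O_\varepsilon(v)=E(s)$. The operator $\widehat O$ has an orthonormal eigenbasis in Fock space. Its eigenvalues, counted with multiplicity, are the numbers $E(s)$, where $s$ runs over all sequences, for all $n\ge0$, that satisfy* (P) *and* (BS) *with $\varepsilon=\varepsilon_1$.*

This is the main theorem of Moll [7, Theorem 1.4], with one necessary correction. Formula (1.12) of [7] assigns the action $2\pi\varepsilon g_j$ to $\gamma_j$ itself. **That formula is false for $j<n$**: the cycle with this action is $\gamma_j-\gamma_{j+1}$. We have also repaired two sign misprints in the definitions. Section 5 gives an independent counterexample to the printed formula and justifies the signs.

### Previous work and what is new

To my knowledge, the only earlier treatment of the whole theorem is [7]. It rests on three substantial results:

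- the global action–angle variables of Gérard and Kappeler [4];
- the identification of the Lax spectral data of (5) in [8], which uses Baker–Akhiezer functions and spectral shift functions;
- the diagonalization of the quantum hierarchy by Nazarov and Sklyanin [9].

It then identifies the cycles by a monodromy argument and large-gap asymptotics.

The third input can already be reduced using known results. The eigenvalues of the single operator $\widehat O$ are those of the Laplace–Beltrami operator for Jack functions, as in Stanley [11]. Cai and Jing [2, Proposition 4.1] triangularized that operator directly on Fock space by comparing coefficients.

The proof below uses none of these results. Its main new step is in Section 2: three identities for an $n\times n$ matrix produce explicit orthonormal Lax eigenfunctions for (5). The actions follow by differentiating one eigenvalue equation, and the energy follows from orthonormality. This replaces both classical inputs and the identification of cycles. On the quantum side we obtain the Cai–Jing formula by two short generating-function computations.

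Several ingredients have precedents. The partial fractions and rectangular-box diagrams are those of Kerov [5]. Our matrix $A$ is modelled on the matrix of the shift in the Lax eigenbasis in [4], where eigenvalue gradients also play a central role. The absence of zeros of $\det M$ goes back to [3], and related representations of the multi-phase solutions appear in Matsuno [6]. Every fact we need is proved here.

## 2. Explicit eigenfunctions

For $n=0$ we have $v=a$, and the classical assertions are immediate. Assume $n\ge1$ and (P).

Expand in partial fractions:
$$F(u)=\frac{\prod_{j=1}^{n+1}(u-p_j)}{\prod_{j=1}^n(u-q_j)}=u-a-\sum_{j=1}^n\frac{\beta_j^2}{u-q_j}.\tag{7}$$
Put $\sigma_j^2=1/F'(p_j)$ for $1\le j\le n$. Explicitly, with products over $k\in\{1,\dots,n\}\setminus\{j\}$,
$$\beta_j^2=b_j(q_j-c)\prod_{k\ne j}\frac{q_j-p_k}{q_j-q_k},\qquad \sigma_j^2=\frac{b_j}{p_j-c}\prod_{k\ne j}\frac{p_j-q_k}{p_j-p_k}.\tag{8}$$
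These numbers are positive, because the intervals $[q_k,p_k]$ are disjoint and lie to the right of $c$. Take $\beta_j,\sigma_j>0$. Then (8) gives $\sigma_j\beta_jZ_j=b_j$.

Regard $\beta$ and $\sigma$ as column vectors, and define the real $n\times n$ matrices
$$A_{jk}=\frac{\sigma_j\beta_k}{p_j-q_k},\qquad P=\operatorname{diag}(p_j),\qquad Q=\operatorname{diag}(q_j),\qquad B=P-Q.$$
They satisfy
$$PA-AQ=\sigma\beta^T,\qquad P\sigma=a\sigma+A\beta,\qquad AA^T+\sigma\sigma^T=I.\tag{9}$$
The first identity is the definition of $A$. The second says that $F(p_j)=0$. The third follows from
$$\frac{F(u)-F(u')}{u-u'}=1+\sum_k\frac{\beta_k^2}{(u-q_k)(u'-q_k)}$$
at $(u,u')=(p_j,p_l)$, where the left side is $0$ for $j\ne l$ and has the limit $\sigma_j^{-2}$ for $j=l$.

Now put
$$U=\operatorname{diag}(e^{-i\phi_j}z^{-N_j}),\qquad X=U-A,\qquad D=\varepsilon z\partial_z.$$
On the unit circle, $D=i\varepsilon\partial_x$ and $X=\operatorname{diag}(\sigma)\,M\operatorname{diag}(\beta)$. We may therefore replace $M$ by $X$ in (5). The first identity in (9) gives
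$$-DX=BU=PX-XQ+\sigma\beta^T.\tag{10}$$

**Lemma 1.** *The matrix $X$ is invertible for $0<|z|\le1$.*

*Proof.* Suppose $y^*X=0$ with $y\ne0$, and put $\xi=U^*y=A^Ty$. By (9),
$$|y|^2\le|\xi|^2=|y|^2-|\sigma^Ty|^2,$$
and the inequality is strict if $|z|<1$. So $|z|=1$ and $\sigma^Ty=0$. Then $U\xi=y=AA^Ty=A\xi$, that is, $X\xi=0$. Multiplying (10) by $y^*$ on the left and by $\xi$ on the right gives $y^*By=0$. This contradicts $B>0$. ∎

Define
$$R=X^{-1}U=(I-U^{-1}A)^{-1},\qquad \psi=X^{-1}\sigma=RU^{-1}\sigma.$$
The matrix $U^{-1}$ is a polynomial in $z$ that vanishes at $0$. So $R$ and $\psi$ are holomorphic near the closed unit disc, with $R(0)=I$ and $\psi(0)=0$. They depend smoothly on the gaps and phases.

Let $V=\sum_{k\ge1}V_kz^k$, and let $\Pi$ be the orthogonal projection onto the strictly positive powers of $z$. The Lax operator
$$L=\Pi(v-D)$$
is symmetric on the smooth functions in the range of $\Pi$.

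**Lemma 2.** *On the unit circle, the components $\psi_1,\dots,\psi_n$ are orthonormal. Moreover $\langle v\rangle=a$, and*
$$V=\sum_j\beta_j\psi_j,\qquad v=c+\sum_jb_j|\psi_j|^2,\tag{11}$$
$$\partial_{\phi_j}v=-\varepsilon\,\partial_x|\psi_j|^2,\tag{12}$$
$$L\psi_j=q_j\psi_j.\tag{13}$$

*Proof.* On the circle, $\sigma\sigma^T=UU^*-AA^T$. Since $X^{-1}U=R$ and $X^{-1}A=R-I$,
$$\psi\psi^*=RR^*-(R-I)(R-I)^*=R+R^*-I.\tag{14}$$
Taking means and using $\langle R\rangle=R(0)=I$ gives $\langle\psi\psi^*\rangle=I$. This is orthonormality.

By (5) and (10),
$$v=c-S_n+2\operatorname{Re}\operatorname{tr}(RB),\qquad \operatorname{tr}(RB)=\operatorname{tr}(X^{-1}BU)=S_n+\beta^T\psi.$$
Thus $v=a+2\operatorname{Re}\beta^T\psi$, so $\langle v\rangle=a$ and $V=\beta^T\psi$. Substituting instead $2\operatorname{Re}R_{jj}=1+|\psi_j|^2$, from (14), gives the second formula in (11).

Next, $\partial_{\phi_j}\log\det X=-iR_{jj}$. Hence $\partial_{\phi_j}v=-2\varepsilon\,\partial_x\operatorname{Re}R_{jj}$, which is (12).

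Finally, (10) gives
$$D\psi=-X^{-1}(DX)\psi=X^{-1}P\sigma-Q\psi+V\psi,$$
while (9) and (14) give
$$X^{-1}P\sigma=a\psi+(R-I)\beta=(a+\overline V)\psi-R^*\beta.\tag{15}$$
Therefore
$$(v-D)\psi=Q\psi+R^*\beta.\tag{16}$$
The Fourier series of $R^*$ contains no positive power of $z$, so applying $\Pi$ proves (13). ∎

## 3. Proof of Part I

Fix $a$ and the bands, and let $\delta$ be any infinitesimal variation of the gaps and phases. Differentiate (13) and take the inner product with $\psi_j$. Since $L$ is symmetric and $\|\psi_j\|=1$, we get
$$\delta q_j=\big\langle|\psi_j|^2\,\delta v\big\rangle.$$
Write $f=|\psi_j|^2=\sum_kf_kz^k$. By (12), $\partial_{\phi_j}V_k=i\varepsilon kf_k$. Since $\delta V_0=0$, Parseval's identity gives
$$\omega(\delta v,\partial_{\phi_j}v)=2\sum_{k\ge1}k^{-1}\operatorname{Im}\big(\overline{\delta V_k}\;i\varepsilon kf_k\big)=\varepsilon\langle f\,\delta v\rangle=\varepsilon\,\delta q_j.\tag{17}$$

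**The actions.** Replace every gap $g_k$ by $tg_k$, with $0<t\le1$, and let $I_j(t)=\oint_{\gamma_j}\alpha$. By (4), $c$ is constant and $dq_j/dt=G_j$. Differentiating under the integral and integrating by parts in $\phi_j$, we obtain from (17)
$$I_j'(t)=\int_0^{2\pi}\omega(\partial_tv,\partial_{\phi_j}v)\,d\phi_j=2\pi\varepsilon G_j.$$
All series here converge rapidly and locally uniformly in $t$, because $v$ is jointly smooth in $(x,t,\phi)$.

It remains to show that $I_j(t)\to0$ as $t\to0$. In (8), $\beta_k^2$ has the factor $q_k-p_{k+1}=tg_k$. Its other factors stay bounded, since $|q_k-q_l|\ge\min_m b_m$ for $k\ne l$. Hence $\|V\|=|\beta|\to0$. By (11), $0\le f\le(v-c)/b_j$. The Cauchy–Schwarz inequality now gives, uniformly in $\phi$,
$$|\alpha(\partial_{\phi_j}v)|\le2\varepsilon\|V\|\,\|f\|\le\frac{2\varepsilon|\beta|\,(S_n+2|\beta|)}{b_j}\longrightarrow0.$$
Thus $I_j(1)=2\pi\varepsilon G_j$, which proves (6).

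**The torus.** By (4), the $q_k$ are coordinates on the space of gaps. Taking $\delta=\partial_{q_k}$ in (17) shows that the vectors $\partial_{\phi_j}v$ are linearly independent.

For fixed $s$, the function $v$ determines $\psi$, because $\beta_j\psi_j$ is the component of $V$ in the $q_j$-eigenspace of $L$. The equation $U\psi=A\psi+\sigma$ then determines $\phi$ modulo $2\pi$. So $\phi\mapsto v$ is an embedding. Both $(\gamma_j)$ and $(\gamma_j-\gamma_{j+1})$ are therefore bases of cycles of its image.

Equation (17) also shows that $\omega$ is nondegenerate on the $2n$-dimensional family with coordinates $(q,\phi)$, and that the tori are Lagrangian in it. This is the system that remains when the transverse directions are neglected, as in [7].

**The conditions.** The positive numbers $\varepsilon G_j/\hbar$ are all integers if and only if the positive numbers $\varepsilon g_j/\hbar$ are all integers. By (6), the Bohr–Sommerfeld conditions in either basis are exactly (BS). ∎

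## 4. Proof of Part II

### The classical energy

Separate the terms of (2) with $h=0$ or $k=0$, and apply Lemma 2:
$$O_\varepsilon(v)=a^3+3\big\langle\overline V\,(a+L)V\big\rangle=a^3+3\sum_j\beta_j^2(a+q_j).$$
Now compute the coefficient of $u^{-3}$ in $-3\log(F(u)/u)$ at $u=\infty$. The product form in (7) gives $E(s)$. The partial fraction form gives $a^3+3\sum_j\beta_j^2(a+q_j)$. Hence $O_\varepsilon(v)=E(s)$.

Let $Y(s)=\bigcup_j[S_{j-1},S_j]\times[0,G_j]$. By (4), the integral of $6(a-\xi+\eta)$ over the $j$th rectangle is
$$p_j^3-q_j^3+(a-S_j)^3-(a-S_{j-1})^3.$$
Summing over $j$ gives
$$E(s)=a^3+6\iint_{Y(s)}(a-\xi+\eta)\,d\xi\,d\eta.\tag{18}$$

With $\varepsilon=\varepsilon_1$, conditions (P) and (BS) say that $b_j=\varepsilon_1N_j$ and $g_j=|\varepsilon_2|N_j'$. Such sequences $s$ correspond bijectively to partitions $\lambda=(\lambda_1\ge\lambda_2\ge\cdots)$: take $N_j'$ parts equal to $N_1+\dots+N_j$. The empty partition corresponds to $n=0$.

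Under this bijection, $Y(s)$ is the union of the rows
$$[0,\varepsilon_1\lambda_r]\times\big[(r-1)|\varepsilon_2|,\ r|\varepsilon_2|\big],$$
of areas $\hbar\lambda_r$. Integrating (18) row by row gives
$$E(s)=a^3+6a\hbar|\lambda|+3\hbar\kappa_\lambda,\qquad \kappa_\lambda=-\sum_r\big(\varepsilon_1\lambda_r^2+\varepsilon_2(2r-1)\lambda_r\big),\tag{19}$$
where $|\lambda|=\sum_r\lambda_r$.

### The quantum spectrum

Write $\partial_k=k\,\partial/\partial V_k$. Separating the terms containing $V_0$ in (2) gives
$$\widehat O=a^3+6a\hbar\deg+3\hbar K,\qquad K=\sum_{k,l\ge1}\big(V_kV_l\partial_{k+l}+\hbar V_{k+l}\partial_k\partial_l\big)-\bar\varepsilon\sum_{k\ge1}kV_k\partial_k.$$
The operator $\widehat O$ is symmetric and preserves the finite-dimensional, mutually orthogonal graded pieces of $\mathcal F$. It therefore has an orthonormal eigenbasis and is essentially self-adjoint. By (19), it suffices to show that $K$ is triangular in degree $d$, with diagonal entries $\kappa_\lambda$ for $|\lambda|=d$.

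Classically, $V=-\varepsilon z\partial_z\log\det(I-U^{-1}A)$. We make the same substitution with $\varepsilon_1$ in place of $\varepsilon$. Treat $z$ as a formal variable, and put $\vartheta=z\partial_z$, $V(z)=\sum_{k\ge1}V_kz^k$, and
$$\tau(z)=\sum_{m\ge0}\tau_mz^m=\exp\Big(-\sum_{k\ge1}\frac{V_kz^k}{\varepsilon_1k}\Big).$$
Then
$$\partial_k\tau=-z^k\tau/\varepsilon_1,\qquad V\tau=-\varepsilon_1\vartheta\tau.\tag{20}$$
For $m\ge1$, the coefficient $\tau_m$ is homogeneous of degree $m$. It equals $-V_m/(\varepsilon_1m)$ plus a polynomial in $V_1,\dots,V_{m-1}$. So the products $\tau_\lambda=\prod_r\tau_{\lambda_r}$ form a graded basis of $\mathcal F$.

*One factor.* By (20),
$$K\tau=\Big(-\frac{V^2}{\varepsilon_1}+\frac{\hbar}{\varepsilon_1^2}(\vartheta V-V)+\frac{\bar\varepsilon}{\varepsilon_1}\vartheta V\Big)\tau.$$
The renormalization (3) gives $\hbar/\varepsilon_1^2+\bar\varepsilon/\varepsilon_1=1$. Therefore
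$$K\tau=\vartheta(V\tau)+\frac{\varepsilon_2}{\varepsilon_1}V\tau=-(\varepsilon_1\vartheta^2+\varepsilon_2\vartheta)\tau,$$
that is,
$$K\tau_m=-(\varepsilon_1m^2+\varepsilon_2m)\,\tau_m.\tag{21}$$

*Two factors.* By the Leibniz rule, $K$ acts on a product by acting on each factor, and by replacing each unordered pair of factors $f,g$ with
$$C(f,g)=2\hbar\sum_{k,l\ge1}V_{k+l}\,\partial_kf\,\partial_lg.$$
Since $\sum_{k,l\ge1}V_{k+l}z^kw^l=\big(wV(z)-zV(w)\big)/(z-w)$, equation (20) gives
$$C\big(\tau(z),\tau(w)\big)=\frac{2\varepsilon_2}{z-w}\,(w\vartheta_z-z\vartheta_w)\,\tau(z)\tau(w).$$
Expand in powers of $w/z$ and take the coefficient of $z^mw^l$:
$$C(\tau_m,\tau_l)=-2\varepsilon_2\,l\,\tau_m\tau_l+2\varepsilon_2\sum_{k=1}^{l}(m-l+2k)\,\tau_{m+k}\tau_{l-k}.\tag{22}$$

Apply (21) and (22) to $\tau_\lambda$, ordering each pair so that $m\ge l$. Replacing $(m,l)$ by $(m+k,l-k)$ strictly increases $\sum_r\lambda_r^2$. Hence $K$ is triangular when the partitions of $d$ are ordered by this sum. Its diagonal entry at $\lambda$ is
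$$-\sum_r(\varepsilon_1\lambda_r^2+\varepsilon_2\lambda_r)-2\varepsilon_2\sum_{r<r'}\lambda_{r'}=\kappa_\lambda.$$
This completes the proof of the theorem. ∎

## 5. The corrections to the printed statement

Nothing in this section is used in the proof above.

### A direct counterexample to formula (1.12) of [7]

Take $n=2$, $\varepsilon=1$ and $(c,q_2,p_2,q_1,p_1)=(-2,-1,0,1,2)$. Both bands and both gaps have length $1$, so the printed formula asserts that $\oint_{\gamma_1}\alpha=2\pi$.

Here $Z_1=4/3$ and $Z_2=\sqrt{8/3}$. With $w_j=e^{i\phi_j}z$,
$$\det M=\frac{Z_1Z_2}{w_1w_2}\,\Delta,\qquad \Delta=1-\tfrac34w_1-\sqrt{\tfrac38}\;w_2(1-w_1).$$
The polynomial $\Delta$ has no zero on the closed bidisc, because $|1-w_1|\le\frac87|1-\frac34w_1|$ there and $\frac87\sqrt{3/8}<1$.

Write $-\log\Delta=\sum c_{kl}w_1^kw_2^l$, so that $c_{k0}=(3/4)^k/k$ for $k\ge1$. By (5),
$$V_m=m\sum_{k+l=m}c_{kl}\,e^{i(k\phi_1+l\phi_2)}\qquad(m\ge1).$$
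By (1), the mean of $\oint_{\gamma_1}\alpha$ over $\phi_2$ is
$$2\pi\sum_{k,l\ge0}k(k+l)|c_{kl}|^2\ \ge\ 2\pi\sum_{k\ge1}\Big(\frac9{16}\Big)^k=2\pi\cdot\frac97\ >\ 2\pi.$$
So the printed formula fails. The true value, by (6), is $4\pi$.

The error arises in [7, §10.2]. There the wave is split, for large gaps, into one-phase waves, and the $j$th wave is assigned the gap $g_j$. But when the gaps diverge proportionally, $Z_j^2-1\sim b_j/G_j$. A one-phase wave with band $b$ and gap $g$ has $Z^2-1=b/g$. The relevant gap is therefore $G_j$.

### The sign in the multi-phase formula

Formula (1.7) of [7] has $-2\varepsilon\operatorname{Im}$ where (5) has $+2\varepsilon\operatorname{Im}$. The printed function is $2(c-S_n)-v$. It has the same actions as $v$, so (6) and the counterexample apply to it unchanged. However, its mean is $a-4S_n$, whereas Part II requires the mean $a$.

The sign in (5) is the one that solves the equation. By (9),
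$$(P^2-Q^2)U=P^2X-XQ^2+P\sigma\beta^T+\sigma\beta^TQ.$$
Multiply by $X^{-1}$, take twice the real part of the trace, and use (14)–(16). Up to additive constants,
$$\sum_j(p_j^2-q_j^2)|\psi_j|^2=2\operatorname{Re}\big[(a+v-D)V\big]=v^2-\varepsilon Jv_x.$$
With the phase velocities $\dot\phi_j=N_j(p_j+q_j)/2$ of [7], equation (12) becomes $v_t=-\frac12\partial_x(v^2-\varepsilon Jv_x)$. This is the Benjamin–Ono equation.

### The sign in the Hamiltonian

Formulas (3.5) and (6.1) of [7] print the dispersion term as $+3\varepsilon\sum_h hV_hV_{-h}$. The Lax-operator expression (3.8) of [7], which is the one used in its proof, expands to $-3\varepsilon\sum_h hV_hV_{-h}$, as in our (2). With the printed sign and $a=0$, the state $V_1$ would have eigenvalue $3\hbar\bar\varepsilon$, whereas the one-box diagram has $E(s)=-3\hbar\bar\varepsilon$.
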